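# Polynomial-time exact enumeration of self-avoiding walks on critical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that self-avoiding walks on three-dimensional critical bond percolation clusters can be enumerated exactly in polynomial time. Such behavior has so far only been observed empirically. The number of $N$-step conformations and the full distribution of their end points are obtained in $VN^{o(1)}$ arithmetic operations, where $V$ is the number of sites within reach of the walk. The reason is that the treewidth of the clusters is of order $(\ln N)^{2/3}$. We establish this with matching upper and lower bounds, starting from a recent crossing estimate of Guo, Li and Zeng. In eleven and more dimensions that estimate fails. There a different argument shows that the width is logarithmic, up to a factor $\ln\ln N$, and the time is again polynomial.

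---

A long polymer in a good solvent is described by the self-avoiding walk (SAW) [1]. Strong quenched disorder is modeled by confining the walk to a percolation cluster at the threshold $p_c$. In three dimensions, quantitative knowledge of this system comes mainly from counting walks on sampled clusters. Corrections to scaling are strong, so what can be learned depends on how the cost of counting grows with the length of the walks.

On a given cluster, let $Z_n(x)$ be the number of $n$-step SAWs from the origin to $x$. One wants to compute

$$
Z_n=\sum_xZ_n(x),\qquad \langle R^2\rangle_n=\frac1{Z_n}\sum_x\|x\|_2^2\,Z_n(x) \tag{1}
$$

up to some length $N$, and then average over the disorder. Backtracking takes exponential time and stops at about 50 steps. Fricke and Janke [2] passed $10^4$ steps by dividing the cluster into nested blobs. This led to their estimate $\nu=0.644(2)$ and to a new scaling form for $Z_N$; they have treated two to seven dimensions in this way [3]. Their method assumes that every blob can be given $O(1)$ external connections, and its running time was measured to be about $N^{2.4}$. To our knowledge neither statement has been derived. The closest rigorous result we know is Zbarsky's time bound $\exp[O(N^{2/3}\ln N)]$ for the undiluted cubic lattice [4]. A related width parameter is known to be at most logarithmic below $p_c$ and at least linear above it [5], which leaves out the critical case.

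Here we determine how many connections the blobs need, and we give an algorithm whose operation count is almost linear in the size of its input.

We consider critical bond percolation on $\mathbb Z^D$. Let $|x|$ be the maximum norm, $\Lambda_r(x)=\{y:|y-x|\le r\}$ and $\Lambda_r=\Lambda_r(0)$. Write $\tau(x)=P(0\leftrightarrow x)$ and $\pi(r)=P(0\leftrightarrow\partial\Lambda_r)$. The open bonds inside $\Lambda_n$ form a graph $G_n$. All walks of at most $N$ steps stay in the subgraph $B_N\subset G_N$ of sites within chemical distance $N$ of the origin, and $V$ is the number of these sites. Large clusters are sampled from $P_L=P(\,\cdot\mid0\leftrightarrow\partial\Lambda_L)$. Our bounds are uniform in $L>N$, so they also cover the incipient infinite cluster. Constants $c,C>0$ may change from line to line.

The precise form of a blob hierarchy is a tree decomposition [6]. This is a tree of sets of sites, called bags, such that every bond lies in a bag and the bags containing any one site form a nonempty subtree. Its width is the largest bag size minus one. The treewidth is the smallest possible width; for $G_n$ we call it $w_n$.

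**Theorem 1.** *For $n\ge2$ and $k\ge1$,*

$$
P(w_n\ge k)\le
\begin{cases}n^Ce^{-ck^{3/2}},&D=3,\\ n^Ce^{-ck},&D\ge11.\end{cases}\tag{2}
$$

*With probability tending to one as $n\to\infty$,*

$$
c(\ln n)^{2/3}\le w_n\le C(\ln n)^{2/3}\qquad(D=3),\tag{3}
$$

$$
c\,\frac{\ln n}{\ln\ln n}\le w_n\le C\ln n\qquad(D\ge11).\tag{4}
$$

*Equation (3), with $n=N$, also holds for the treewidth of $B_N$ under $P_L$.*

**Theorem 2.** *A deterministic algorithm computes the quantities (1) for all $n\le N$, and $Z_N(x)$ for all $x$, exactly on every cluster. For each $q>0$ there is a $C$ such that, for $L>N\ge2$ and with $P_L$-probability at least $1-N^{-q}$, it uses at most*

$$
Ve^{C(\ln N)^{2/3}}\quad(D=3),\qquad N^C\quad(D\ge11)\tag{5}
$$

*operations on $O(N)$-bit integers. For $D=3$ the mean number of operations is at most $[V]\,e^{C(\ln N)^{2/3}}$, where $[V]$ is the mean of $V$ under $P_L$.*

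Besides the standard Harris–FKG and BK inequalities [7], the three-dimensional case needs one probabilistic input. Guo, Li and Zeng [8, Theorem 1.1], building on work of Feng [9], show that $P(\Lambda_r\leftrightarrow\partial\Lambda_R)\le C(r/R)^\kappa$ for some $\kappa>0$ and all $1\le r\le R$. We use only the consequence that, for some integer $K\ge2$,

$$
P(\Lambda_s\leftrightarrow\partial\Lambda_{Ks})\le\tfrac12\qquad\text{for all }s\ge1.\tag{6}
$$

Reference [8] is a preprint, and its proof draws on a companion paper listed there as in preparation. Our upper bounds for $D=3$ depend on that work through Eq. (6) alone. The lower bounds and the results for $D\ge11$ do not use it.

The first step is to reduce the global problem of finding a hierarchy to a local one. Let $F(x,r)$ be the largest number of site-disjoint open paths from $\Lambda_r(x)$ to $\partial\Lambda_{3r}(x)$ that all belong to the same cluster. Let $F_n$ be the maximum of $1$ and of $F(x,r)$ over $x\in\Lambda_n$ and powers of two $1\le r<2n$. Cutting out boxes scale by scale would accumulate a factor $\ln n$ in the width. The following argument avoids this loss.

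**Lemma 1.** *For every configuration, $w_n\le4(7^D+1)F_n$.*

*Proof.* Let $H$ be a component of $G_n$ and put $s=(7^D+1)F_n$. By a standard criterion [6], $H$ has treewidth at most $4s$ if the following holds: for each set $W$ of sites, one can delete at most $s$ sites so that no component contains more than half of $W$.

Suppose this fails for some $W$. For every set $X$ of at most $s$ sites, $H-X$ then has a unique component $\beta(X)$ containing more than half of $W$. Clearly $\beta(X')\subset\beta(X)$ when $X\subset X'$.

By Menger's theorem, a set $S(x,r)$ of at most $F_n$ sites meets all paths in $H$ from $\Lambda_r(x)$ to $\partial\Lambda_{3r}(x)$. Call $(x,r)$ heavy if $\beta(S(x,r))$ meets $\Lambda_r(x)$. In that case $\beta(S(x,r))\subset\Lambda_{3r}(x)$. The pair with $x=0$ and the largest admissible $r$ is heavy, because its box contains $H$. Take a heavy pair with minimal $r$.

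If $r=1$, let $X$ consist of $S(x,1)$ and the at most $7^D$ sites of $H$ in $\Lambda_3(x)$. Then $\beta(X)$ both lies in this box and avoids it, which is impossible.

If $r\ge2$, cover $\Lambda_{3r}(x)\cap\Lambda_n$ by at most $6^D$ boxes $\Lambda_{r/2}(y)$ with $y\in\Lambda_n$. Let $X$ be the union of $S(x,r)$ and all the sets $S(y,r/2)$. Since $\beta(X)\subset\Lambda_{3r}(x)$, it meets one of the smaller boxes. So does the set $\beta(S(y,r/2))\supset\beta(X)$ belonging to that box. Thus $(y,r/2)$ is heavy, contradicting minimality. ∎

Next we turn a small width into a fast count. As in Ref. [2], the recursion runs from the smallest blobs to the largest. Recording how a walk pairs up the connections of a blob would cost $w^{O(w)}$ at width $w$, too much when $w$ is logarithmic. We instead allow closed loops and cancel them between bosons and fermions, following McKane and Parisi and Sourlas [10]. Similar algebraic devices are known for counting on graphs of small treewidth [11].

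**Lemma 2.** *If $B_N$ has treewidth $w$, the quantities in Theorem 2 can be computed in $2^{O(w)}V(\ln 2N)^{O(1)}$ operations.*

*Proof.* Give each site $v$ two commuting generators $\phi_v,\bar\phi_v$ and two anticommuting generators $\psi_v,\bar\psi_v$, all with square zero. Define a linear map $I_v$ on monomials. If the generators at $v$ form one of the factors $1$, $\phi_v\bar\phi_v$ or $\psi_v\bar\psi_v$, it deletes that factor. Otherwise it returns zero.

Let $f$ be an integer weight on the sites, and let $\epsilon$ be a commuting variable with $\epsilon^2=0$. Modulo $\lambda^{N+1}$, the polynomial $\sum_n\lambda^n\sum_xf(x)Z_n(x)$ is the coefficient of $\epsilon$ in

$$
\Big(\prod_vI_v\Big)\Big[\phi_0\prod_x\big(1+\epsilon f(x)\bar\phi_x\big)\prod_{(u,v)}\big(1+\lambda\bar\phi_u\phi_v+\lambda\bar\psi_u\psi_v\big)\Big].\tag{7}
$$

The last product runs over both orientations of the bonds of $B_N$.

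To verify this, expand the products. In a surviving term, each visited site is entered once and left once, by lines of the same type. The term therefore consists of a bosonic SAW from $0$ to some $x$ and a family of oriented loops, disjoint from the walk and from each other. A bosonic loop has sign $+1$. A fermionic loop gives

$$
\bar\psi_1\psi_2\bar\psi_2\cdots\psi_\ell\bar\psi_\ell\psi_1\ \mapsto\ \bar\psi_1\psi_1\ \mapsto\ -1 .
$$

Summing over the type of each loop removes all terms that contain a loop.

Breadth-first search finds $B_N$, and Korhonen's algorithm [12] finds a tree decomposition of width at most $2w+1$ in time $2^{O(w)}V$. The balancing procedure of Bodlaender and Hagerup [13] makes the tree binary, with depth $O(\ln V)$ and width $O(w)$. Its cost and the number of bags are linear in $V$, up to factors polynomial in $w$ and $\ln V$.

Assign each bond to one bag containing it, and each site to the highest bag containing it. At each bag, multiply the results from its children by the factors of Eq. (7) assigned to it. Then apply $I_v$ for the sites assigned to it. This evaluates Eq. (7), because all factors commute and no later factor involves $v$.

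An intermediate result involves only the generators of one bag. It is thus a list of $2^{O(w)}$ polynomials in $\lambda$, of degree at most twice the number of bonds assigned at or below that bag. On each level of the tree these numbers add up to at most $DV$. Polynomials of degree $m$ over any ring can be multiplied in $m(\ln 2m)^{O(1)}$ operations [14]. Summing over levels gives the stated cost.

The choices $f(x)=1$ and $f(x)=\|x\|_2^2$ yield Eq. (1). The numbers $Z_N(x)$ are the derivatives of one output with respect to the inputs $f(x)$, so all of them are obtained at a constant multiple of the cost [15]. No division is needed, and the integer outputs lie between $0$ and $N^2(2D)^N$. We may therefore work modulo a power of two with $O(N)$ bits. ∎

We now specialize to $D=3$. By the BK inequality, Eq. (6) gives an exponential tail for the number of disjoint crossings. We need a faster decay, of the kind that Aizenman proposed for the number of spanning clusters [16].

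**Lemma 3.** *For $D=3$, let $M(r)$ be the largest number of site-disjoint open paths from $\Lambda_r$ to $\partial\Lambda_{3r}$, in any clusters. Then $P(M(r)\ge k)\le Ce^{-ck^{3/2}}$, uniformly in $r\ge1$.*

*Proof.* Take an integer $s\ge1$ with $a=r/s\ge K$. Tile the lattice by the boxes $\Lambda_s(y)$, $y\in(2s+1)\mathbb Z^3$. At most $Ca^3$ tiles meet $\Lambda_{3r}$, and we keep only these.

Let $Y_y$ be the largest number of site-disjoint open paths from $\Lambda_s(y)$ to $\partial\Lambda_{Ks}(y)$. Equation (6) and BK give $P(Y_y\ge j)\le2^{-j}$, so $E\,e^{Y_y/2}\le e^2$. The $Y_y$ split into $K^3$ classes, each consisting of independent variables. Hölder's inequality then yields

$$
E\exp\Big(\frac1{2K^3}\sum_yY_y\Big)\le e^{Ca^3}.
$$

A path counted by $M(r)$ has diameter at least $2r$. It meets at least $(2r+1)/(2s+1)\ge2a/3$ tiles. Since $r\ge Ks$, it contributes a crossing to $Y_y$ for every tile it meets. Hence $\sum_yY_y\ge\frac23aM(r)$, and

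$$
P(M(r)\ge k)\le\exp(Ca^3-cak).\tag{8}
$$

We may assume $k\le|\partial\Lambda_r|\le26r^2$. For a small fixed $\delta>0$, the integer $s=\lfloor r/(\delta\sqrt k)\rfloor$ is then positive, and $\delta\sqrt k\le a\le2\delta\sqrt k$. The condition $a\ge K$ holds once $k$ exceeds a constant. For small enough $\delta$, Eq. (8) is the desired bound. ∎

Since $F(0,r)\le M(r)$, Lemma 1 and a union bound over $x$ and $r$ prove Eq. (2) for $D=3$. The upper bound in Eq. (3) follows.

To pass to large clusters, we check that conditioning costs only a power of $N$, in any dimension. At $p_c$ one has $\sum_{y\in\partial\Lambda_r}\tau(y)\ge1$ [7]. Thus $\tau(y)\ge cr^{1-D}$ for some $y$ with $y_1=r$. Reflection and FKG give $\tau(2re_1)\ge cr^{2-2D}$, and another use of FKG gives $\tau(x)\ge c|x|^{-2D(D-1)}$ for $x\neq0$.

Let the event $\mathcal E$ depend only on bonds inside $\Lambda_N$. A path from $0$ to $\partial\Lambda_L$ uses none of these bonds after its last visit to $\partial\Lambda_N$. By FKG, $P(x\leftrightarrow\partial\Lambda_L)\le\pi(L)/\tau(x)$. Therefore

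$$
P_L(\mathcal E)\le P(\mathcal E)\sum_{x\in\partial\Lambda_N}\frac1{\tau(x)}\le N^CP(\mathcal E).\tag{9}
$$

Theorem 2 now follows from Lemma 2 and Eqs. (2) and (9). For the statement about the mean, put $k_0=C'(\ln N)^{2/3}$. Clusters with $w_N\le k_0$ contribute at most $[V]e^{C(\ln N)^{2/3}}$. The others contribute at most $N^C\sum_{k>k_0}e^{Ck-ck^{3/2}}$, which is bounded when $C'$ is large.

The exponent $2/3$ cannot be lowered. Tile the lattice by cubes of $m^3$ sites, with $m=\lfloor(\delta\ln N)^{1/3}\rfloor$. For small $\delta$, all internal bonds of a cube are open with probability at least $p_c^{3m^3}\ge N^{-1/8}$. Such a cube has treewidth at least $cm^2$, since by the isoperimetric inequality any balanced separator has that many sites. With probability tending to one, $\Lambda_N$ contains a fully open cube. This completes Eq. (3) for the box.

For $B_N$, put $\rho=\lfloor N^{1/4}\rfloor$ and explore the cluster of the origin inside $\Lambda_\rho$, examining only bonds at sites already reached. Whenever a new cube is reached, reveal all its internal bonds; none of them has been examined before. If $0\leftrightarrow\partial\Lambda_\rho$, at least $\rho/m$ cubes are reached. The probability that this happens and none of them is fully open is at most

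$$
(1-N^{-1/8})^{\rho/m}\le e^{-N^{1/9}}
$$

for large $N$. An open cube found in this way lies in $B_N$, because $|\Lambda_{\rho+m}|\le N$. Equation (9) transfers the bound to $P_L$. Thus blobs with $O(1)$ connections do not exist asymptotically, although the number needed grows very slowly.

We now turn to $D\ge11$. A box of side $r$ is then spanned by a number of clusters that grows as a power of $r$ [16], and Eq. (6) is false. This is why Lemma 1 counts only paths within one cluster. We use three published estimates. The first two are

$$
c(1+|x|)^{2-D}\le\tau(x)\le C(1+|x|)^{2-D},\qquad\pi(r)\le Cr^{-2},\tag{10}
$$

from Refs. [17] and [18]. The third is the bound on the expected number of pioneers due to Hutchcroft, Michta and Slade [19, Sec. 2]. For $i\ge0$ and $p_c/2\le p\le p_c$, it states that

$$
h_p(i):=\sum_{y:\,y_1=i}P_p\big(0\leftrightarrow y\text{ in }\{x_1\le i\}\big)\le Ce^{-c\sqrt{p_c-p}\;i}.\tag{11}
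$$

We first deduce a bound for slabs:

$$
b(s):=\sum_{y:\,y_1=s}P\big(0\leftrightarrow y\text{ in }\{0\le x_1\le s\}\big)\le C/s\qquad(s\ge1).\tag{12}
$$

Consider this sum at parameter $p$, restricted to a finite part of the slab. By Russo's formula and BK, its derivative is at most

$$
\sum_{(u,v)}\sum_yP_p(0\leftrightarrow u)\,P_p(v\leftrightarrow y),
$$

where $(u,v)$ runs over oriented bonds and all connections lie in the slab. The sum over $y$ is at most $h_p(s-v_1)$. By translation and reflection, the sum over $u$ with $u_1=i$ is at most $h_p(i)$. The derivative is therefore at most $Cs\,e^{-c\sqrt{p_c-p}\,s}$, whose integral over $[p_c/2,p_c]$ is at most $C/s$. At $p_c/2$ the sum is exponentially small by Eq. (11). Exhausting the slab proves Eq. (12).

**Lemma 4.** *For $D\ge11$ and $r,k\ge1$, $P(F(0,r)\ge k)\le Cr^De^{-ck}$.*

*Proof.* We adapt the tree-graph method of Aizenman and Newman [20], counting slab crossings instead of sites. For $r<8$ the variable is bounded. Assume $r\ge8$ and put $s=\lfloor r/8\rfloor$.

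Suppose one cluster contains $k$ disjoint crossing paths, which we may take to lie in $\Lambda_{3r}$. There is a finite open tree $T$ that contains them all and whose leaves are end points of these paths. It has fewer than $2k$ branch points, so at least $k/2$ of the paths carry at most three. Each such path contains a stretch whose interior sites have degree two in $T$ and whose ends are at distance at least $r/2$.

Root $T$ at a leaf $o\in\Lambda_{3r}$. Every stretch then runs monotonically away from the root. After a lattice symmetry, it starts in $\{x_1<l\}$ and ends in $\{x_1>l+2s\}$ for some multiple $l$ of $s$ with $|l|\le3r$. There are boundedly many choices of direction and level, so $k'=\lceil ck\rceil$ stretches share the same choice. We fix this choice and $o$, at the cost of a factor $Cr^D$ in a union bound.

On each of these stretches, let $y'$ be the first site with $x_1=l+s$, and let $y$ be the last site before $y'$ with $x_1=l$. The part from $y$ to $y'$ stays in the slab between these planes; call it a bridge. Its starting point lies in $\Pi=\Lambda_{3r}\cap\{x_1=l\}$. Beyond $y'$, the stretch continues to $\partial\Lambda_s(y')$; call this part the tail.

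Select any $j$ of the $k'$ bridges, and let $T'$ be the subtree spanned by $o$ and their end points $y'$. No branch point of $T'$ lies on a bridge. If $y'$ is a leaf of $T'$, its tail shares no bond with $T'$ or with another tail.

We can thus describe $T'$ by a rooted plane tree hanging from $o$, which we call a diagram. It has three kinds of nodes: bridges with no child, bridges with one child, and forks with two children. Branch points of higher degree are written as several forks at the same site. There are $j$ bridges and at most $j-1$ forks, so there are at most $9^j$ diagrams.

A placement of a diagram assigns a site to each fork and a pair $(y,y')$ to each bridge, with $y\in\Pi$ and $y'_1=l+s$. It is realized if the following open connections occur on disjoint sets of bonds:

- from $o$ to the first node, and from each node to its children, where a bridge is entered at $y$ and left at $y'$;
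- from $y$ to $y'$ within the slab, for each bridge;
- from $y'$ to $\partial\Lambda_s(y')$, for each childless bridge.

Different selections have different sets of starting points $y$. At least $\binom{k'}j$ placements are therefore realized.

By BK, the expected number of realized placements is at most the sum of the products of the corresponding probabilities. Let $\Phi(u)$ be this sum for a fixed diagram hanging from a site $u$, and put $g(u)=(1+|u|/r)^{2-D}$. Equation (10) gives

$$
\sum_{y\in\Pi}\tau(y-u)\le Cr\,g(u),\qquad\sum_v\tau(v-u)\,g(v)^2\le Cr^2g(u).\tag{13}
$$

For $|u|\le6r$ both bounds follow by direct summation. For larger $u$, the first follows from $|\Pi|\le Cr^{D-1}$. For the second, split the sum at $|v-u|=|u|/2$ and use $\sum_vg(v)^2\le Cr^D$.

We claim that, for a suitable constant $A\ge1$, every diagram with $m$ nodes satisfies

$$
\Phi(u)\le A^mr^{-2}g(u).\tag{14}
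$$

Use induction on $m$ and consider the first node.

- A childless bridge gives at most $Cr\,g(u)\,b(s)\,\pi(s)\le Cr^{-2}g(u)$.
- A bridge with one child gives at most $Cr\,g(u)\,b(s)\,A^{m-1}r^{-2}\le CA^{m-1}r^{-2}g(u)$, since $g\le1$.
- A fork gives at most $A^{m-1}r^{-4}\sum_v\tau(v-u)g(v)^2\le CA^{m-1}r^{-2}g(u)$.

This proves Eq. (14) for large $A$.

The expected number of realized placements is hence at most $B^j$, with $B=9A^2$. By Markov's inequality, the event under consideration has probability at most $B^j/\binom{k'}j\le(Bj/k')^j$. Taking $j=\lfloor k'/(eB)\rfloor$ bounds this by $Ce^{-ck}$. ∎

Lemmas 1 and 4 prove Eq. (2) for $D\ge11$. The upper bound in Eq. (4) and the high-dimensional part of Theorem 2 follow as before.

It remains to prove the lower bound in Eq. (4), which exceeds the order $(\ln n)^{1-1/D}$ produced by open cubes. We use the fact that high-dimensional clusters rarely meet in order to embed an expander.

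For large even $k$, take a cubic graph $X$ with $k$ vertices and treewidth at least $ck$ [21]. Represent its vertex $v\in\{1,\dots,k\}$ by the lattice segment from $vk^3e_1$ to $vk^3e_1+2\ell e_2$, where $\ell$ is a large constant. Give the three edges at $v$ end points at heights $0$, $\ell$ and $2\ell$ on this segment. Edge $j$ then has end points $x_j,x_j'$, and $t_j:=\tau(x_j-x_j')\ge ck^{-4(D-2)}$.

For a set $U$ of sites, define

$$
J_j(U)=t_j^{-1}\sum_{u\in U}\tau(x_j-u)\,\tau(u-x_j').
$$

By BK, an open path from $x_j$ to $x_j'$ avoiding $U$ exists with probability at least $t_j[1-J_j(U)]$.

Reveal the clusters $\mathcal C_1,\mathcal C_2,\dots$ of $x_1,x_2,\dots$ in turn, and put $m=k^{2D}$. Call step $i$ successful if

$$
x_i'\in\mathcal C_i\subset\Lambda_m\quad\text{and}\quad J_j(\mathcal C_i)\le\delta_{ij}\ \text{ for all }j>i.
$$

Here $\delta_{ij}=1/16$ if the edges $i$ and $j$ are adjacent in $X$, and $\delta_{ij}=1/(8k)$ otherwise.

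Suppose all steps before $i$ were successful. The union $U$ of their clusters then has $J_i(U)<1/2$. In particular $x_i\notin U$, and $\mathcal C_i$ is the cluster of $x_i$ in fresh percolation off $U$. It contains $x_i'$ with conditional probability at least $t_i/2$.

Let $\rho_{ij}$ be the least distance between an end point of edge $i$ and one of edge $j$. Equation (10) implies $\tau(x-u)\tau(u-x')\le C\tau(x-x')[\tau(x-u)+\tau(u-x')]$ and $(\tau*\tau*\tau)(x)\le C(1+|x|)^{6-D}$. The tree-graph inequality [20] now gives, conditionally on $U$,

$$
E\big[J_j(\mathcal C_i);\,x_i'\in\mathcal C_i\big]\le\sum_{u,v}\tau(x_i-v)\,\tau(v-x_i')\,\tau(v-u)\,J_j(\{u\})\le Ct_i\,\rho_{ij}^{6-D}.
$$

By Markov's inequality, the conditions on the $J_j$ remove probability at most $Ct_i(\ell^{6-D}+k^{2+3(6-D)})$. This is below $t_i/8$ for large $\ell$ and $k$. The confinement to $\Lambda_m$ removes at most $Cm^{-2}\le t_i/8$. Each step thus succeeds with conditional probability at least $t_i/4$.

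With probability at least $k^{-Ck}$, the box $\Lambda_m$ therefore contains site-disjoint open paths joining all pairs $x_j,x_j'$. This event is increasing. By FKG we can also require the $k$ segments to be open, which only changes $C$.

Every site now lies on at most one path and one segment. In any tree decomposition of $G_m$, replace each site by the path and segment containing it. This gives a tree decomposition of a subdivision of $X$, with bags at most twice as large. Hence $w_m\ge ck$.

Finally, take $k\approx\delta\ln n/\ln\ln n$ with $\delta$ small, so that $k^{-Ck}\ge n^{-1/2}$. For large $n$, the box $\Lambda_n$ contains at least $n$ disjoint translates of $\Lambda_m$. With probability tending to one, the construction succeeds in one of them. This completes the proofs of both theorems.

In summary, the weak connectivity of critical clusters can be quantified. A blob hierarchy in three dimensions needs bags of order $(\ln N)^{2/3}$ sites, and this is also sufficient. Exact enumeration then exceeds the cost of reading the accessible part of the cluster by only a factor $N^{o(1)}$ in arithmetic operations, and it delivers the whole end-point distribution. Counting bit operations adds a factor $N^{1+o(1)}$. As $V\le(2N+1)^3$, the time is polynomial in either model.

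The numerical estimates $2.523$ and $1.376$ for the dimensions of the cluster and of its shortest paths [22] suggest $V\sim N^{1.83}$. Equation (5) would then amount to $N^{1.83+o(1)}$ arithmetic operations, or $N^{2.83+o(1)}$ bit operations. The exponent $2.4$ of Ref. [2] is a timing of a particular program and is not directly comparable with either figure. We have not implemented our algorithm, and we give no new estimate of $\nu$.

Since treewidth cannot increase on passing to a subgraph, the upper bounds also apply to backbones and to all $p<p_c$. They give polynomial time for other nearest-neighbor problems with finitely many states per site, such as Ising and Potts partition functions on the clusters. The three-dimensional proofs carry over to site percolation, the setting of Ref. [2], once Eq. (6) is available there. In any dimension where Eq. (6) holds, as is expected for $D=4$ and $5$, replacing $a^3$ by $a^D$ in Eq. (8) gives width of order $(\ln n)^{1-1/D}$. Unconditional results for $4\le D\le10$ and the removal of the factor $\ln\ln n$ in Eq. (4) remain open.

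---

[1] N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, Boston, 1993).

[2] N. Fricke and W. Janke, Phys. Rev. Lett. **113**, 255701 (2014); arXiv:1409.3457.

[3] N. Fricke and W. Janke, Europhys. Lett. **99**, 56005 (2012); J. Phys. A **50**, 264002 (2017).

[4] S. Zbarsky, arXiv:1903.04054.

[5] K. Kieling and J. Eisert, arXiv:0712.1836.

[6] N. Robertson and P. D. Seymour, J. Algorithms **7**, 309 (1986); D. J. Harvey and D. R. Wood, J. Graph Theory **84**, 364 (2017).

[7] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999).

[8] H. Guo, X. Li, and Y. Zeng, *Quasi-multiplicativity and scaling relations in three-dimensional critical percolation*, arXiv:2612.50439.

[9] Y. Feng, *Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher*, arXiv:2612.24674.

[10] A. J. McKane, Phys. Lett. A **76**, 22 (1980); G. Parisi and N. Sourlas, J. Phys. Lett. (Paris) **41**, L403 (1980).

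[11] H. L. Bodlaender, M. Cygan, S. Kratsch, and J. Nederlof, Inf. Comput. **243**, 86 (2015); M. Włodarczyk, Algorithmica **81**, 497 (2019).

[12] T. Korhonen, in *Proc. 62nd IEEE Symposium on Foundations of Computer Science* (2021), p. 184.

[13] H. L. Bodlaender and T. Hagerup, SIAM J. Comput. **27**, 1725 (1998).

[14] D. G. Cantor and E. Kaltofen, Acta Inform. **28**, 693 (1991).

[15] W. Baur and V. Strassen, Theor. Comput. Sci. **22**, 317 (1983).

[16] M. Aizenman, Nucl. Phys. B **485**, 551 (1997).

[17] T. Hara, Ann. Probab. **36**, 530 (2008); R. Fitzner and R. van der Hofstad, Electron. J. Probab. **22**, no. 43 (2017).

[18] G. Kozma and A. Nachmias, J. Amer. Math. Soc. **24**, 375 (2011).

[19] T. Hutchcroft, E. Michta, and G. Slade, Ann. Probab. **51**, 580 (2023); arXiv:2107.12971.

[20] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[21] M. Grohe and D. Marx, J. Combin. Theory B **99**, 218 (2009).

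[22] J. Wang, Z. Zhou, W. Zhang, T. M. Garoni, and Y. Deng, Phys. Rev. E **87**, 052107 (2013); Z. Zhou, J. Yang, Y. Deng, and R. M. Ziff, Phys. Rev. E **86**, 061101 (2012).
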